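\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,lmodern}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Exact Exponential Rate of Low-rank Quantum Tomography with Single-qubit Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the standard tomography experiment, $N$ copies of an $n$-qubit state are measured qubit by qubit in the Pauli bases. For states of rank $r$, the published bounds on the mean square error are $r2^n/N$ from below and $r3^n/N$ from above. We show that the correct base is $5/2$. For $2\le r=o(n)$, and for states whose nonzero eigenvalues are bounded away from zero, the minimax risk is $(5/2)^{n+o(n)}/N$, uniformly over $N\geq 10^n$. It is attained by an estimator that knows neither the rank nor the spectrum. This is a special case of a tensorization theorem: for every informationally complete rank-one measurement of a qubit, the base of the $n$-qubit rate is the value of an explicit one-qubit optimization problem. We also find the best base over all nonadaptive single-qubit strategies. It is $\kappa=2.333\ldots$, so no such strategy reaches the rate $r2^n/N$.
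\end{abstract}

\section{Introduction}

Quantum state tomography is the estimation of a density matrix $\rho$ from measurements on $N$ independent copies of a system. For $n$ qubits, $\rho$ has size $d\times d$ with $d=2^n$. The states prepared in laboratories are often close to low rank, and the measurements that are easy to perform act on each qubit separately, usually in one of the three Pauli bases. It is therefore a basic question how well a state of rank $r$ can be estimated from such data.

In squared Frobenius norm, and up to logarithmic factors, Alquier et al.~\cite{ABHMM} obtained the rate $r4^n/N$ by rank penalization. The rate $r3^n/N$ is reached by spectral thresholding~\cite{BGK}, by the pseudo-Bayesian estimator of Mai and Alquier~\cite{MA}, and by projected least squares~\cite{GKKT}. In the other direction, Butucea, Gu\c{t}\u{a} and Kypraios~\cite{BGK} averaged the Fisher information over states and proved that, as $N\to\infty$, the minimax risk is at least $2r(d-r)/N$. This leaves an exponential gap between $r2^n/N$ and $r3^n/N$. Mai and Alquier single out the minimax bound as the main theoretical problem left open by their work. The Fisher information of random low-rank states has been studied further in~\cite{AKG}.

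The two extreme ranks have recently been understood. Without a rank constraint, Acharya, Dharmavarapu, Liu and Yu~\cite{ADLY1,ADLY2} showed that about $10^n/\varepsilon^2$ copies are necessary and sufficient for error $\varepsilon$ in trace norm. For pure states, Grewal, Gupta, He, Sen and Singhal~\cite{GGHSS} reached the rate $2^n/N$, up to logarithmic factors, with a nonadaptive choice of Pauli settings. The rate $r2^n/N$ is also available at every rank if the qubits of a copy may be measured jointly~\cite{GKKT}. These results could suggest that $r2^n/N$ is the answer for Pauli measurements at small rank.

In this paper we show that it is not, and we identify the rate. To each one-qubit measurement $\mu$ we attach a number $K(\mu)$, defined by an optimization over $2\times2$ matrices. For $2\le r=o(n)$ and large $N$, we prove that the minimax risk is
\[
\frac{K(\mu)^{n+o(n)}}{N}.
\]
For Pauli measurements $K(\mu)=5/2$, so both the known upper bound and the known lower bound are off by an exponential factor. We then optimize over all nonadaptive single-qubit strategies. The best base is an explicit constant $\kappa=2.333\ldots$, approached by measuring each qubit along a uniformly random axis. In particular, rank two is exponentially harder than rank one for every strategy of this kind.

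The main difficulty is the upper bound, which says that entanglement does not make a low-rank state harder to estimate than the one-qubit calculation predicts. Our bounds are nonasymptotic, but the upper bound requires the smallest nonzero eigenvalue of $\rho$ to be at least about $3^n/\sqrt N$ in the Pauli case. Every given state satisfies this for large $N$, which is the regime of the lower bound of~\cite{BGK}. We do not prove the upper bound without this condition.

Section~\ref{sec:prelim} describes the model. The constant $K(\mu)$ and the estimator are defined in Section~\ref{sec:def}. The main results are stated in Section~\ref{sec:main}, and the constants $5/2$ and $\kappa$ are computed in Section~\ref{sec:ex}. Section~\ref{sec:disc} lists what remains open. The remaining proofs are in Appendix~\ref{app}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations}

A state is a positive semidefinite matrix with trace one. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The scalar product is $\ip{x}{y}=x^\dagger y$. The Pauli matrices are $\sigma_x,\sigma_y,\sigma_z$. If $\Pi$ is an orthogonal projection, then $\Pi^\perp=I-\Pi$.

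\begin{definition}
A \emph{local measurement} is a positive measure $\mu$ carried by a finite set $\mathcal E$ of unit vectors of $\C^2$, with $\mu(s)>0$ for all $s\in\mathcal E$, such that $\int ss^\dagger\dd\mu(s)=I$ and the matrices $ss^\dagger$, $s\in\mathcal E$, span the space of $2\times2$ matrices.
\end{definition}

The total mass of $\mu$ is $2$. We identify $\mathbf s=(s_1,\dots,s_n)\in\mathcal E^n$ with the vector $s_1\otimes\dots\otimes s_n$, and for any $d\times d$ matrix $A$ we put
\[
p_A(\mathbf s)=\ip{\mathbf s}{A\mathbf s}.
\]
Measuring every qubit of the state $\rho$ with $\mu$ produces an outcome with law $p_\rho\dd\mu^n$. We observe $N\ge2$ independent outcomes.

The \emph{Pauli measurement} $\mu_P$ gives weight $1/3$ to each of the six eigenvectors of $\sigma_x,\sigma_y,\sigma_z$. It amounts to choosing each basis at random. For $\mu_P$ we also allow the complete design of~\cite{BGK,MA}, in which each of the $3^n$ settings is repeated $m\geq2$ times and $N=m3^n$. Under both sampling schemes the observations are independent and can be split into two groups, of sizes $N_1,N_2\ge N/3$, such that the average law within each group is $p_\rho\dd\mu^n$. The proofs use nothing more.

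Let $\mathcal S(r,\lambda)$ be the set of $n$-qubit states of rank at most $r$ whose nonzero eigenvalues are at least $\lambda$. The minimax risk is
\[
R_\mu(n,r,\lambda,N)=\inf_{\check\rho}\ \sup_{\rho\in\mathcal S(r,\lambda)}\E\|\check\rho-\rho\|_F^2,
\]
where the infimum is over all estimators.

For a function $u$ on $\mathcal E^k$ with values in a Euclidean space, we define the norm
\begin{equation}
\label{eq:star}
\|u\|_*=\max_{\omega}\left(\int\|u\|^2\,p_\omega\dd\mu^k\right)^{1/2},
\end{equation}
where $\omega$ ranges over all $k$-qubit states. For matrix-valued $u$, the Frobenius norm is used inside the integral. Thus $\|u\|_*^2$ is the worst-case second moment of the statistic $u$.

\subsection{The inversion estimator}

Since the matrices $ss^\dagger$ span, there are Hermitian matrices $D(s)$ such that
\begin{equation}
\label{eq:dual}
\int D(s)\,p_A(s)\dd\mu(s)=A\qquad\text{for every $2\times2$ matrix $A$.}
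\end{equation}
We fix such a family, and a number $b$ such that
\begin{equation}
\label{eq:b}
\|D(s)\|\le b\quad\text{and}\quad\Big\|\int D(s)^2p_\omega(s)\dd\mu(s)\Big\|\le b
\end{equation}
for all $s\in\mathcal E$ and all one-qubit states $\omega$. For $\mu_P$, and for any mixture of rotated copies of $\mu_P$, we have
\begin{equation}
\label{eq:design}
\int ss^\dagger p_A(s)\dd\mu(s)=\frac{A+\Tr(A)I}{3}.
\end{equation}
We then take $D(s)=3ss^\dagger-I$. The integral in~\eqref{eq:b} equals $2I+\omega$, so $b=3$.

The inversion estimator is the empirical mean of $D(\mathbf s)=D(s_1)\otimes\dots\otimes D(s_n)$. It is unbiased, and its squared error in operator norm is at most of order $b^n/N$ up to a logarithm~\cite{GKKT}. This is the origin of the rate $r3^n/N$.

\section{The one-qubit constant and the estimator}
\label{sec:def}

\subsection{The one-qubit constant}

\begin{definition}
For a unit vector $v\in\C^2$ and an invertible one-qubit state $\omega$, let
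\begin{equation}
\label{eq:g}
g(v,\omega)=\int\frac{|\ip sv|^2}{p_\omega(s)}\,ss^\dagger\dd\mu(s),
\qquad
K(\mu)=\sup_{v,\omega}\Tr\big(g(v,\omega)^{-1}\big).
\end{equation}
\end{definition}

The matrix $g(v,\omega)$ is invertible, because $\ip{x}{g(v,\omega)x}=0$ forces $p_{xv^\dagger}=0$ and hence $x=0$. It plays the role of a Fisher information for $x$ in a perturbation $xv^\dagger$ of the background state $\omega$. The supremum also has a dual description in terms of unbiased estimators of $x$.

\begin{lemma}
\label{lem:one}
For a unit vector $v$, let $\mathcal U_v$ be the set of functions $u:\mathcal E\to\C^2$ such that $\int u\,p_{xv^\dagger}\dd\mu=x$ for all $x\in\C^2$. Then
\[
K(\mu)=\sup_v\min_{u\in\mathcal U_v}\|u\|_*^2,\qquad\text{and}\qquad 2\le K(\mu)\le b.
\]
\end{lemma}

\subsection{Definition of the estimator}

For a subspace $S\subset(\C^2)^{\otimes k}$ with orthogonal projection $\Pi$, define
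\[
\mathcal T(S)=\{A:\ \Pi^\perp A\,\Pi^\perp=0\}.
\]
This is the complexified tangent space to the matrices of rank $\dim S$, at a state with support $S$. The estimator is computed in three steps.

\begin{enumerate}
\item From the first group of observations, compute the inversion estimator $\hat\rho$. Let $S$ be the span of its eigenvectors with eigenvalue larger than
\[
\tau=\sqrt{12\,b^n\log(2dN)/N},
\]
and let $\Pi$ be the projection onto $S$.
\item Among the matrix-valued functions $U$ on $\mathcal E^n$ such that
\begin{equation}
\label{eq:U}
U=U\Pi\qquad\text{and}\qquad\int U\,p_A\dd\mu^n=A\Pi\quad\text{for all }A\in\mathcal T(S),
\end{equation}
choose one that minimizes $\|U\|_*$. Let $Z$ be the empirical mean of $U$ over the second group of observations.
\item Let $\tilde\rho$ be the state closest to $Z+(\Pi^\perp Z)^\dagger$ in Frobenius norm.
\end{enumerate}

The function $U(\mathbf s)=D(\mathbf s)\Pi$ satisfies~\eqref{eq:U}, so Step 2 is well defined. It is a convex program of size polynomial in $d$. The estimator uses neither $r$ nor $\lambda$.

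\begin{remark}
The construction follows Le Cam's one-step method~\cite{vdV}. Reducing variance by optimizing the matrices $D$ in~\eqref{eq:dual} is also a known idea~\cite{DP,FDTT}. What matters here is that unbiasedness is required only on $\mathcal T(S)$. We will show that this freedom saves an exponential factor for every $S$ of small dimension.
\end{remark}

\section{Statistical analysis}
\label{sec:main}

\subsection{The minimax rate for a given measurement}

In this subsection $\mu$ is any local measurement and $K=K(\mu)$. The first theorem bounds the risk of $\tilde\rho$.

\begin{theorem}
\label{thm:upper}
Let $n,r\geq1$ and $0<\lambda\le1$, and assume that
\begin{equation}
\label{eq:cond}
N\lambda^2\ge144\,b^{2n}\log^2(2dN).
\end{equation}
Then, for every $\rho\in\mathcal S(r,\lambda)$,
\[
\E\|\tilde\rho-\rho\|_F^2\le\frac{K^n\exp\big(70\sqrt{brn}\big)}{N}.
\]
\end{theorem}

The second theorem shows that no estimator has a smaller base, already at rank two.

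\begin{theorem}
\label{thm:lower}
Let $n\ge2$, $r\ge2$, $0<\lambda\le1/4$ and $N\ge K^{2n}$. Then
\[
R_\mu(n,r,\lambda,N)\ge C_K\,\frac{K^n}{nN},
\]
where $C_K>0$ depends only on $K$.
\end{theorem}

We show in Section~\ref{sec:ex} that $K(\mu_P)=5/2$. Since $b=3$, the conditions on $N$ in both theorems hold for all $N\geq10^n$ once $n$ is large. This gives the rate for the model of~\cite{BGK,MA}.

\begin{corollary}
\label{cor:pauli}
Fix $0<\lambda\le1/4$ and let $2\le r=o(n)$. As $n\to\infty$, uniformly over $N\ge10^n$,
\[
R_{\mu_P}(n,r,\lambda,N)=\frac{(5/2)^{n+o(n)}}{N}.
\]
\end{corollary}

\begin{remark}
Condition~\eqref{eq:cond} holds for any given state when $N$ is large. Hence \emph{every} state of rank at most $r$ satisfies
\[
\limsup_{N\to\infty}N\,\E\|\tilde\rho-\rho\|_F^2\le K^n\exp\big(70\sqrt{brn}\big).
\]
We have not optimized the constant $70$; the theorem is meant to identify the exponential order in $n$.
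\end{remark}

\begin{remark}
The same rates hold for the squared trace norm. Indeed $\tilde\rho-\rho$ is traceless and has at most $r$ negative eigenvalues, so its trace norm is at most $2\sqrt r\,\|\tilde\rho-\rho\|_F$. For the lower bound, the trace norm dominates the Frobenius norm.
\end{remark}

\subsection{The best nonadaptive strategy}

A \emph{nonadaptive single-qubit strategy} measures each copy with a tensor product of one-qubit POVMs. The POVMs may depend on the copy and on the qubit, and may be random, but they are chosen before any outcome is seen. For $0<t<1$ let $a(t)=({\rm artanh}\,t-t)/t^3$, put $a(0)=1/3$, and define
\begin{equation}
\label{eq:kappa}
F(t)=\frac1{1+a(t)(1-t)^2}+\frac1{1-a(t)(1-t^2)},\qquad\kappa=\max_{0\le t<1}F(t).
\end{equation}
Numerically, $\kappa=2.333\ldots$, attained near $t=0.43$.

\begin{theorem}
\label{thm:best}
{\rm(i)} Let $n\ge2$, $r\ge2$, $0<\lambda\le1/4$ and $N\ge\kappa^{2n}$. For every nonadaptive single-qubit strategy and every estimator $\check\rho$,
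\[
\sup_{\rho\in\mathcal S(r,\lambda)}\E\|\check\rho-\rho\|_F^2\ge C\,\frac{\kappa^n}{nN},
\]
where $C>0$ is an absolute constant.

{\rm(ii)} For every $\eta>0$ there is a finite mixture $\mu$ of rotated Pauli measurements with $K(\mu)\le\kappa+\eta$.
\end{theorem}

The measurements in (ii) all have $b=3$, so Theorem~\ref{thm:upper} applies to them with $\eta=1/n$. Under the assumptions of Corollary~\ref{cor:pauli}, the minimax risk of the best nonadaptive single-qubit strategy is therefore $\kappa^{n+o(n)}/N$.

\subsection{The tensorization inequality}

Theorem~\ref{thm:upper} rests on the following statement about arbitrary, possibly highly entangled, subspaces.

\begin{proposition}
\label{prop:tensor}
Let $S\subset(\C^2)^{\otimes n}$ have dimension at most $r$, and let $y\in(\C^2)^{\otimes n}$. There is a function $u:\mathcal E^n\to(\C^2)^{\otimes n}$ such that
\[
\int u\,p_A\dd\mu^n=Ay\ \ \text{ for all }A\in\mathcal T(S),
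\qquad
\|u\|_*^2\le K^n\exp\big(60\sqrt{brn}\big)\|y\|^2.
\]
\end{proposition}

The proof removes one qubit at a time. On that qubit we apply the optimal estimator of Lemma~\ref{lem:one} to each term of a Schmidt decomposition of $y$. This multiplies the second moment by $K$ and creates a bias, which involves vectors $\eta$ obtained from $y$ by flipping the qubit. Essentially only the projections of these vectors on $S$ have to be corrected. We arrange that the vectors attached to different qubits are orthogonal. By Bessel's inequality, for some qubit the projections are then of order $\sqrt{r/n}$, and we remove that qubit first.

The orthogonality is obtained by conditioning on fictitious measurements of the other qubits. This step is inspired by the conditioning arguments of Brand\~ao and Harrow~\cite{BH} and of Brand\~ao, Piani and Horodecki~\cite{BPH}, although we use none of their results. All these choices concern the processing of the data, and the measurements remain nonadaptive.

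\section{Examples}
\label{sec:ex}

Below, $w$ is a unit vector orthogonal to $v$, and $\omega_t=\frac{1+t}2vv^\dagger+\frac{1-t}2ww^\dagger$.

\subsection{Pauli measurements}

Consider $u(s)=v+3\ip ws\ip sv\,w$. By~\eqref{eq:design},
\[
\int u\,p_A\dd\mu_P=\Tr(A)\,v+\ip{w}{Av}\,w,
\]
which equals $x$ when $A=xv^\dagger$. So $u\in\mathcal U_v$. Let $f_a=\ip v{\sigma_av}$, so that $f_x^2+f_y^2+f_z^2=1$. For both eigenvectors $s$ of $\sigma_a$ we have $\|u(s)\|^2=1+\frac94(1-f_a^2)$. Hence, for every state $\omega$,
\[
\int\|u\|^2p_\omega\dd\mu_P=\frac13\sum_{a\in\{x,y,z\}}\Big(1+\frac94(1-f_a^2)\Big)=\frac52 .
\]
Lemma~\ref{lem:one} gives $K(\mu_P)\le5/2$. Conversely, let $v$ be an eigenvector of $\sigma_z$. In the basis $(v,w)$,
\[
g(v,\omega_t)={\rm diag}\Big(\frac23+\frac2{3(1+t)},\ \frac23\Big),
\]
and the trace of its inverse tends to $1+3/2$ as $t\to1$. Therefore $K(\mu_P)=5/2$.

\subsection{Uniformly random axes}
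\label{sec:haar}

Let $\nu_0$ be the uniform measure of mass $2$ on the unit sphere of $\C^2$, and define $g$ by~\eqref{eq:g} with $\nu_0$ in place of $\mu$. Under $\nu_0/2$, the variable $z=2|\ip sv|^2-1$ is uniform on $[-1,1]$, and $p_{\omega_t}(s)=(1+tz)/2$. By symmetry $g(v,\omega_t)$ is diagonal in the basis $(v,w)$, with entries
\[
\E\frac{(1+z)^2}{1+tz}=1+a(t)(1-t)^2,\qquad\E\frac{1-z^2}{1+tz}=1-a(t)(1-t^2).
\]
Thus $\Tr(g(v,\omega_t)^{-1})=F(t)$. We have $F(0)=9/4$, $F(1/2)>2.33$, and $F(t)\to2$ as $t\to1$. So the maximum in~\eqref{eq:kappa} is attained at some $t_*\in(0,1)$, where $F'(t_*)=0$.

\section{Discussion and conclusion}
\label{sec:disc}

At rank $2\le r=o(n)$ and for large samples, the cost of tomography with single-qubit measurements is decided by a one-qubit problem. The base is $5/2$ for Pauli measurements and $\kappa$ for the best nonadaptive strategy. The gain over the rate $r3^n/N$ comes from Step 2. The last step is a plain projection, and it can be viewed as the zero-temperature limit of the dens-estimator of~\cite{MA}, with $Z+(\Pi^\perp Z)^\dagger$ in place of the inversion estimator.

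Three questions are not settled here. First, Theorem~\ref{thm:lower} applies a fortiori to the class of all states of rank at most $r$, but we do not know a matching upper bound for states with eigenvalues too small to satisfy~\eqref{eq:cond}. Second, the threshold $N\ge10^n$ is an artifact of the preliminary estimator, and we do not determine the risk for smaller samples. Third, the factor $\exp(70\sqrt{brn})$ restricts the result to $r=o(n)$, and the exact dependence on the rank is open.

\appendix

\section{Proofs}
\label{app}

Throughout, $K=K(\mu)$.

\subsection{Proof of Lemma~\ref{lem:one}}

Since $p_{xv^\dagger}(s)=\ip sx\ip vs$, the set $\mathcal U_v$ is defined by the equation $\int\ip vs\,u(s)s^\dagger\dd\mu=I$. For invertible $\omega$, write $g=g(v,\omega)$ and
\begin{equation}
\label{eq:uopt}
u^\omega(s)=\frac{\ip sv}{p_\omega(s)}\,g^{-1}s .
\end{equation}
Then $u^\omega\in\mathcal U_v$, and $\int\ip{u^\omega}{u}p_\omega\dd\mu=\Tr(g^{-1})$ for every $u\in\mathcal U_v$. By the Cauchy--Schwarz inequality,
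\[
f(\omega):=\inf_{u\in\mathcal U_v}\int\|u\|^2p_\omega\dd\mu=\Tr(g^{-1}).
\]
The function $f$ is defined, concave and nonnegative on the set of all states. Hence $(1-t)f(\omega)\le f((1-t)\omega+tI/2)$, and its supremum can be taken over invertible states. The integral is convex in $u$ and linear in $\omega$, and the set of states is compact and convex. The minimax theorem~\cite{Sion} gives $\inf_{u\in\mathcal U_v}\|u\|_*^2=\sup_\omega f(\omega)$. The infimum is attained because $\|\cdot\|_*$ is a norm on a finite-dimensional space.

The choice $u(s)=D(s)v$ gives $K\le b$. Finally $\Tr\,g(v,I/2)=2$, so $K\ge2$. \qed

\subsection{Preliminary lemmas for the proof of Theorem~\ref{thm:upper}}

For each unit vector $v$, fix $u_v\in\mathcal U_v$ with $\|u_v\|_*^2\le K$. For a subspace $S$ with projection $\Pi$, put
\[
\mathcal T_1(S)=\{A:\ A\Pi^\perp=0\},\qquad\mathcal T_2(S)=\mathcal T(S).
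\]
For $e\in\{1,2\}$, let $c^{(e)}_k(r)$ be the smallest constant $c$ with the following property: for every $S\subset(\C^2)^{\otimes k}$ of dimension at most $r$ and every $y\in(\C^2)^{\otimes k}$, there is a function $u$ on $\mathcal E^k$ with
\[
\int u\,p_A\dd\mu^k=Ay\ \ \text{ for all }A\in\mathcal T_e(S),\qquad\|u\|_*\le c\|y\|.
\]
These constants are finite, as the choice $u(\mathbf s)=D(\mathbf s)y$ shows, and $c^{(e)}_0(r)\le1$.

When a qubit $i$ has been chosen, we write $(\C^2)^{\otimes k}=\C^2\otimes H$ with qubit $i$ as the first factor. For $s\in\mathcal E$ and $Y:\mathcal E\to\C^2\otimes H$, set
\[
A_s=(s^\dagger\otimes I)A(s\otimes I),\qquad L_A(Y)=\int(I\otimes A_s)Y(s)\dd\mu(s).
\]
The first lemma is the induction step. In it, $\|Y\|_*$ is the one-qubit norm~\eqref{eq:star}.

\begin{lemma}
\label{lem:lift}
Let $\dim S\le r$ and $e\in\{1,2\}$. For every qubit $i$ and every $Y$, there is a function $u$ on $\mathcal E^k$ such that $\int u\,p_A\dd\mu^k=L_A(Y)$ for all $A\in\mathcal T_e(S)$, and $\|u\|_*\le c^{(e)}_{k-1}(r)\|Y\|_*$.
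\end{lemma}

\begin{proof}
The subspace $S_s=(s^\dagger\otimes I)S$ of $H$ has dimension at most $r$. If $h\perp S_s$, then $s\otimes h\perp S$. Hence $A\in\mathcal T_e(S)$ implies $A_s\in\mathcal T_e(S_s)$.

Write $Y(s)=\sum_{j=0}^1e_j\otimes y_j(s)$, where $(e_0,e_1)$ is an orthonormal basis of $\C^2$. Let $u_{s,j}$ be the function on $\mathcal E^{k-1}$ associated with $(S_s,y_j(s))$ by the definition of $c=c^{(e)}_{k-1}(r)$. Put $u(s,\mathbf t)=\sum_je_j\otimes u_{s,j}(\mathbf t)$. Since $p_A(s,\mathbf t)=p_{A_s}(\mathbf t)$, integrating over $\mathbf t$ first gives $\int u\,p_A\dd\mu^k=L_A(Y)$.

For a $k$-qubit state $\omega$, the matrix $\omega_s$ is positive semidefinite with trace $p_{\omega'}(s)$, where $\omega'$ is the reduced state of qubit $i$. Therefore
\[
\int\|u\|^2p_\omega\dd\mu^k\le c^2\int\sum_j\|y_j(s)\|^2p_{\omega'}(s)\dd\mu(s)\le c^2\|Y\|_*^2.\qedhere
\]
\end{proof}

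The next lemma constructs a function $Y_0$ of the optimal size and describes its bias.

\begin{lemma}
\label{lem:bias}
Fix a qubit $i$, a vector $y\in\C^2\otimes H$, and a family $\mathcal P$ of mutually orthogonal projections on $H$ that sum to the identity. There are a function $Y_0$ with $\|Y_0\|_*\le\sqrt K\|y\|$, unitary $2\times2$ matrices $W_1,\dots,W_8$, and Hermitian $2\times2$ matrices $M_{\alpha,P}$ for $1\le\alpha\le8$ and $P\in\mathcal P$, such that
\begin{equation}
\label{eq:centered}
\|M_{\alpha,P}\|\le\sqrt K,\qquad\ip{y}{(M_{\alpha,P}\otimes P)y}=0,
\end{equation}
and such that, for every matrix $A$,
\begin{equation}
\label{eq:bias}
L_A(Y_0)=Ay+\sum_{\alpha=1}^8(W_\alpha\otimes I)A\eta_\alpha,\qquad\eta_\alpha=\sum_{P\in\mathcal P}(M_{\alpha,P}\otimes P)y .
\end{equation}
\end{lemma}

\begin{proof}
Let $(v,w)$ be an orthonormal basis of $\C^2$. Define the $2\times2$ matrix $B_{v,w}$ by $B_{v,w}x=\int u_v\,p_{xw^\dagger}\dd\mu$. By the Cauchy--Schwarz inequality,
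\[
\|B_{v,w}x\|^2\le\int\|u_v\|^2p_{ww^\dagger}\dd\mu\int|\ip sx|^2\dd\mu\le K\|x\|^2.
\]
Any $2\times2$ matrix $E$ equals $(Ev)v^\dagger+(Ew)w^\dagger$, so $\int u_v\,p_E\dd\mu=Ev+B_{v,w}Ew$. If $A=E\otimes A'$, then $A_s=p_E(s)A'$. By linearity, for every $A$,
\begin{equation}
\label{eq:oneq}
\int u_v(s)v^\dagger\otimes A_s\dd\mu(s)=A(vv^\dagger\otimes I)+(B_{v,w}\otimes I)A(wv^\dagger\otimes I).
\end{equation}

For each $P\in\mathcal P$, take a Schmidt decomposition
\[
(I\otimes P)y=v_{P,0}\otimes y_{P,0}+v_{P,1}\otimes y_{P,1}.
\]
Here $(v_{P,0},v_{P,1})$ is an orthonormal basis of $\C^2$, and $y_{P,0},y_{P,1}$ are orthogonal, possibly zero, vectors in the range of $P$. Define
\[
Y_0(s)=\sum_{P,j}u_{v_{P,j}}(s)\otimes y_{P,j}=\sum_{P,j}\big(u_{v_{P,j}}(s)v_{P,j}^\dagger\otimes P\big)y .
\]
All the vectors $y_{P,j}$ are mutually orthogonal. Thus $\|Y_0(s)\|^2=\sum_{P,j}\|u_{v_{P,j}}(s)\|^2\|y_{P,j}\|^2$, which gives $\|Y_0\|_*^2\le K\|y\|^2$.

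Write $B_{P,j}$ for $B_{v_{P,j},v_{P,1-j}}$. By~\eqref{eq:oneq},
\[
L_A(Y_0)=Ay+\sum_{P,j}(B_{P,j}\otimes I)\,A\,\big(v_{P,1-j}v_{P,j}^\dagger\otimes P\big)y .
\]
Expand $B_{P,j}=\sum_a\beta_{P,j,a}\sigma_a$ in the basis $\sigma_a\in\{I,\sigma_x,\sigma_y,\sigma_z\}$. Then $|\beta_{P,j,a}|\le\sqrt K$, and the last sum equals
\[
\sum_a(\sigma_a\otimes I)\,A\sum_P(Q_{a,P}\otimes P)y,\qquad Q_{a,P}=\sum_j\beta_{P,j,a}\,v_{P,1-j}v_{P,j}^\dagger .
\]
The matrix $Q_{a,P}$ has norm at most $\sqrt K$ and has zero diagonal in the basis $(v_{P,0},v_{P,1})$. Write $Q_{a,P}=M+\mathrm iM'$ with $M$ and $M'$ Hermitian. Both inherit these two properties. This gives~\eqref{eq:bias}, where the $W_\alpha$ are the matrices $\sigma_a$ and $\mathrm i\sigma_a$. The second identity in~\eqref{eq:centered} holds because the diagonal vanishes and $y_{P,0}\perp y_{P,1}$.
\end{proof}

We now choose the qubit and the family $\mathcal P$ so that the bias is nearly orthogonal to $S$.

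\begin{lemma}
\label{lem:select}
Let $S\subset(\C^2)^{\otimes k}$ have dimension at most $r$ and projection $\Pi$, and let $y\in(\C^2)^{\otimes k}$. There are a qubit $i$ and a family $\mathcal P$ for which the vectors of Lemma~\ref{lem:bias} satisfy
\[
\|\eta_\alpha\|\le\sqrt K\|y\|,\qquad\|\Pi\eta_\alpha\|\le\sqrt{Kr/k}\;\|y\|\qquad(1\le\alpha\le8).
\]
\end{lemma}

\begin{proof}
The first bound holds for every choice, by~\eqref{eq:centered}. For the second, we construct families $\mathcal P_0=\{I\},\mathcal P_1,\dots,\mathcal P_k$. Each refines the previous one, and the projections in $\mathcal P_i$ act only on qubits $1,\dots,i$.

Given $\mathcal P_{i-1}$, apply Lemma~\ref{lem:bias} to qubit $i$ and this family. Choose the index $\alpha$ for which $\|\Pi\eta_\alpha\|$ is largest, and call the corresponding objects $M^{(i)}_P$ and $\eta^{(i)}$. Thus
\[
\eta^{(i)}=G_iy,\qquad G_i=\sum_{P\in\mathcal P_{i-1}}M^{(i)}_P\otimes P,
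\]
with $M^{(i)}_P$ acting on qubit $i$. Define $\mathcal P_i$ by splitting each $P\in\mathcal P_{i-1}$ into two projections, along an orthonormal eigenbasis of $M_P^{(i)}$.

By construction, $G_i$ is a real linear combination of the elements of $\mathcal P_i$. For $i<l$ we can therefore write $G_i=\sum_{P\in\mathcal P_{l-1}}h_PP$ with real $h_P$. By~\eqref{eq:centered},
\[
\ip{\eta^{(i)}}{\eta^{(l)}}=\sum_{P\in\mathcal P_{l-1}}h_P\,\ip{y}{(M^{(l)}_P\otimes P)y}=0.
\]
So $\eta^{(1)},\dots,\eta^{(k)}$ are orthogonal, with norms at most $\sqrt K\|y\|$. Apply Bessel's inequality to each vector $\phi_l$ of an orthonormal basis of $S$:
\[
\sum_{i=1}^k\|\Pi\eta^{(i)}\|^2=\sum_l\sum_{i=1}^k|\ip{\phi_l}{\eta^{(i)}}|^2\le rK\|y\|^2.
\]
Hence $\|\Pi\eta^{(i)}\|^2\le Kr\|y\|^2/k$ for some $i$. Take this $i$ and $\mathcal P=\mathcal P_{i-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tensor}]
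Put
\[
a_k(r)=\sqrt K\big(1+8\sqrt{br/k}\big),\qquad\Gamma_k(r)=\prod_{j=1}^ka_j(r)\le K^{k/2}\exp\big(16\sqrt{brk}\big).
\]
Fix $S\subset(\C^2)^{\otimes k}$ of dimension at most $r$ and a vector $y$. Choose $i$ and $\mathcal P$ by Lemma~\ref{lem:select}, and define
\[
Y(s)=Y_0(s)-\sum_{\alpha=1}^8\big(W_\alpha D(s)\otimes I\big)\Pi\eta_\alpha .
\]
By~\eqref{eq:b}, the term of index $\alpha$ has $\|\cdot\|_*$-norm at most $\sqrt b\,\|\Pi\eta_\alpha\|$. By~\eqref{eq:dual}, $\int D(s)\otimes A_s\dd\mu=A$. Together with~\eqref{eq:bias}, this gives
\begin{equation}
\label{eq:step}
\|Y\|_*\le a_k(r)\|y\|,\qquad L_A(Y)=Ay+\sum_{\alpha=1}^8(W_\alpha\otimes I)A\Pi^\perp\eta_\alpha .
\end{equation}

\emph{The class $\mathcal T_1(S)$.} Here $A\Pi^\perp=0$, so the sum in~\eqref{eq:step} vanishes. Lemma~\ref{lem:lift} yields $c^{(1)}_k(r)\le a_k(r)c^{(1)}_{k-1}(r)$. Hence
\begin{equation}
\label{eq:c1}
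c^{(1)}_k(r)\le\Gamma_k(r)\qquad\text{for all $k$ and $r$.}
\end{equation}

\emph{Scalar functionals on $\mathcal T_2(S)$.} We claim that for all vectors $\phi,\zeta$ there is $f:\mathcal E^k\to\C$ with
\begin{equation}
\label{eq:scalar}
\int f\,p_A\dd\mu^k=\ip\phi{A\zeta}\ \ \text{ for all }A\in\mathcal T_2(S),\qquad\|f\|_*\le\Gamma_k(2r)\|\phi\|\|\zeta\|.
\end{equation}
Let $X$ be the space of scalar functions on $\mathcal E^k$ with the norm $\|\cdot\|_*$, and let $\Lambda_A\in X^*$ be the functional $f\mapsto\int f\,p_A\dd\mu^k$. A matrix $A\in\mathcal T_2(S)$ equals $A\Pi+\Pi A\Pi^\perp$, so its rank is at most $2r$. Thus $A\in\mathcal T_1(S')$ for $S'=(\ker A)^\perp$, and $\dim S'\le2r$. Apply~\eqref{eq:c1} to $S'$ and $\zeta$, and take the scalar product with $\phi$. This gives
\[
|\ip\phi{A\zeta}|\le\Gamma_k(2r)\|\phi\|\|\zeta\|\,\|\Lambda_A\|_{X^*}.
\]
So $\Lambda_A\mapsto\ip\phi{A\zeta}$ is a well-defined linear functional on the subspace $\{\Lambda_A:A\in\mathcal T_2(S)\}$ of $X^*$. By the Hahn--Banach theorem it extends, with the same norm, to an element $f$ of $X^{**}=X$. This proves~\eqref{eq:scalar}.

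\emph{The class $\mathcal T_2(S)$.} Let $(\phi_l)$ be an orthonormal basis of $S$. For $A\in\mathcal T_2(S)$,
\[
A\Pi^\perp\eta_\alpha=\sum_l\ip{\phi_l}{A\Pi^\perp\eta_\alpha}\,\phi_l .
\]
By~\eqref{eq:scalar}, this vector equals $\int u_\alpha\,p_A\dd\mu^k$ for a function $u_\alpha$, independent of $A$, with $\|u_\alpha\|_*\le\sqrt{Kr}\,\Gamma_k(2r)\|y\|$. Subtract $\sum_\alpha(W_\alpha\otimes I)u_\alpha$ from the function that Lemma~\ref{lem:lift} associates with $Y$. By~\eqref{eq:step}, we obtain
\[
c^{(2)}_k(r)\le a_k(r)\,c^{(2)}_{k-1}(r)+8\sqrt{Kr}\,\Gamma_k(2r).
\]
Since $a_k(r)\le a_k(2r)$, induction gives $c^{(2)}_n(r)\le(1+8n\sqrt{Kr})\,\Gamma_n(2r)$. With $x=\sqrt{brn}$ we have $n\sqrt{Kr}\le x^2$, so
\[
c^{(2)}_n(r)^2\le K^n(1+8x^2)^2e^{32\sqrt2\,x}\le K^ne^{60x}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

By~\eqref{eq:cond}, $\tau^2\le\lambda/\sqrt N$ and $1/\sqrt N<\lambda/4$. In particular $\tau<\lambda/2$.

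\emph{The first group.} We argue as in~\cite{GKKT}. The matrix Bernstein inequality~\cite{Tropp} states that independent centered Hermitian $d\times d$ matrices $X_l$, with $\|X_l\|\le B$ and $\|\sum_l\E X_l^2\|\le V$, satisfy
\[
\mathbb P\Big(\Big\|\sum_lX_l\Big\|\ge t\Big)\le2d\exp\Big(-\frac{t^2}{2V+2Bt/3}\Big).
\]
For every state $\omega$ we have $\int D(\mathbf s)^2p_\omega\dd\mu^n\le b^nI$. Indeed, by induction on $n$ and~\eqref{eq:b}, the left side is at most
\[
b^{n-1}\int D(s)^2\,\Tr(\omega_s)\dd\mu(s)\otimes I\le b^nI.
\]
We may thus apply the inequality to the centered summands of $\hat\rho$, with $B=2b^n$, $V=N_1b^n$ and $t=N_1\tau$. The event $\mathcal G=\{\|\hat\rho-\rho\|\le\tau\}$ fails with probability at most
\[
2d\exp\big(-N_1\tau^2/(4b^n)\big)\le1/N.
\]

Assume that $\mathcal G$ holds. By Weyl's inequalities, $\dim S={\rm rank}(\rho)\le r$, and the eigenvalues of $\hat\rho$ on $S^\perp$ lie in $[-\tau,\tau]$. Hence $\|\Pi^\perp\rho\|\le2\tau$. Let $T=\Pi^\perp\rho\,\Pi^\perp$. This matrix is positive semidefinite and has rank at most $r$. Since $\rho\le\rho^2/\lambda$,
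\begin{equation}
\label{eq:T}
\Tr(T)\le r\,\|\Pi^\perp\rho\|^2/\lambda\le4r/\sqrt N .
\end{equation}

\emph{The second group.} Condition on the first group, still on $\mathcal G$, and put $\Theta=K^n\exp(60\sqrt{brn})$. Apply Proposition~\ref{prop:tensor} to each vector $\phi_l$ of an orthonormal basis of $S$, obtaining functions $u_l$. Then $\sum_lu_l\phi_l^\dagger$ satisfies~\eqref{eq:U}. So the minimizer in Step 2 has $\|U\|_*^2\le r\Theta$.

Since $\rho-T\in\mathcal T(S)$ and $T\Pi=0$, we have $\E Z=\rho\Pi+\int U\,p_T\dd\mu^n$. By the Cauchy--Schwarz inequality, the last term has Frobenius norm at most $\|U\|_*\Tr(T)$. The variance of $Z$ is at most $\|U\|_*^2/N_2$. With $\Delta=Z-\rho\Pi$, \eqref{eq:T} gives
\[
\E\|\Delta\|_F^2\le r\Theta\,(3+16r^2)/N .
\]
Next, $\rho-T=\rho\Pi+(\Pi^\perp\rho\Pi)^\dagger$, so
\[
Z+(\Pi^\perp Z)^\dagger-\rho=\Delta+(\Pi^\perp\Delta)^\dagger-T .
\]
The first two terms on the right are orthogonal, because $\Delta=\Delta\Pi$. Projection onto the convex set of states does not increase the distance to $\rho$. Therefore $\|\tilde\rho-\rho\|_F^2\le4\|\Delta\|_F^2+2\Tr(T)^2$.

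Outside $\mathcal G$ we use $\|\tilde\rho-\rho\|_F^2\le2$. Altogether,
\[
\E\|\tilde\rho-\rho\|_F^2\le\frac{4r\Theta(3+16r^2)+32r^2+2}{N}\le\frac{110\,r^3\,\Theta}{N}.
\]
Since $b\ge2$, we have $110r^3\le\exp(10\sqrt{brn})$, and the theorem follows. \qed

\subsection{Preliminary results for the proofs of Theorems~\ref{thm:lower} and~\ref{thm:best}}

Both lower bounds follow from one construction, based on Assouad's method~\cite{Tsy}. The states have two pure components. One is a perturbed product vector and carries the signal. The other is a random vector that imitates a mixed background $\omega^{\otimes n}$. This is how a state of rank two reaches the supremum over $\omega$ in~\eqref{eq:g}.

\begin{lemma}
\label{lem:lower}
Consider one of the following two situations.
\begin{itemize}
\item[{\rm(a)}] The data come from a local measurement $\mu$, and $\nu=\mu$.
\item[{\rm(b)}] The data come from any nonadaptive single-qubit strategy, and $\nu=\nu_0$ is the uniform measure of Section~\ref{sec:haar}.
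\end{itemize}
Define $g=g(v,\omega)$ with the measure $\nu$, and suppose that $K_0=\Tr(g^{-1})\ge2$. If $n\ge2$ and $N\ge K_0^{2n}$, then every estimator $\check\rho$ satisfies
\[
\sup_{\rho\in\mathcal S(2,1/4)}\E\|\check\rho-\rho\|_F^2\ge10^{-5}\,\frac{K_0^{n-1}}{nN\log K_0}.
\]
\end{lemma}

\begin{proof}
\emph{The family of states.} Let $w\perp v$ be a unit vector. Let $(f_j)$ be an orthonormal eigenbasis of $g^{\otimes(n-1)}$, with eigenvalues $\gamma_j$. Then $\sum_j\gamma_j^{-1}=K_0^{n-1}$. Put $\delta=K_0^{-n}$ and $L=\log(1/\delta)$, so that $\delta\le1/4$, $L\geq1$ and $\gamma_j\ge\delta$. Define
\[
h_j^2=\frac1{3000\,NL\gamma_j},\qquad h^2=\sum_jh_j^2=\frac{K_0^{n-1}}{3000\,NL}\le\delta .
\]
The vectors
\[
\phi=v^{\otimes n},\qquad\chi=v\otimes w\otimes v^{\otimes(n-2)},\qquad e_j=w\otimes f_j
\]
are orthonormal. For a vector of signs $\varepsilon=(\varepsilon_j)$, let
\[
\phi_\varepsilon=\sqrt{1-h^2}\,\phi+\sum_j\varepsilon_jh_je_j .
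\]
Introduce the states
\[
\omega_0=\tfrac12I\otimes\omega^{\otimes(n-1)},\qquad\theta=h^{-2}\sum_jh_j^2e_je_j^\dagger,\qquad\Sigma=\tfrac12(\omega_0+\theta).
\]
Let $\xi$ be a circular complex Gaussian vector with covariance $\Sigma$, and set
\[
\psi=\frac{\chi+\xi/6}{\|\chi+\xi/6\|},\qquad\rho_\varepsilon=\tfrac12\big(\psi\psi^\dagger+\phi_\varepsilon\phi_\varepsilon^\dagger\big).
\]
The event $\mathcal H=\{\|\xi\|\le2\}$ has probability at least $3/4$. On $\mathcal H$ we have $2/3\le\|\chi+\xi/6\|\le4/3$ and $|\ip\psi{\phi_\varepsilon}|\le1/2$. The nonzero eigenvalues of $\rho_\varepsilon$ are $(1\pm|\ip\psi{\phi_\varepsilon}|)/2$, so $\rho_\varepsilon\in\mathcal S(2,1/4)$.

\emph{A small-ball estimate.} The variable $\ip{\mathbf s}\xi$ has a density on $\C$ bounded by $1/(\pi p_\Sigma(\mathbf s))$. Hence $\mathbb P(\mathcal H,\ |\ip{\mathbf s}\psi|^2\le t)\le64t/p_\Sigma(\mathbf s)$. For $q\ge0$ it follows that
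\begin{equation}
\label{eq:small}
\E\Big[\mathbf 1_{\mathcal H}\min\Big(1,\frac q{|\ip{\mathbf s}\psi|^2}\Big)\Big]\le\int_0^1\min\Big(1,\frac{64q}{x\,p_\Sigma(\mathbf s)}\Big)\dd x\le\delta+\frac{64Lq}{p_\Sigma(\mathbf s)} .
\end{equation}

\emph{Hellinger distances.} Let $\varepsilon$ be uniform and independent of $\xi$, and let $\varepsilon'$ be obtained by flipping the sign $\varepsilon_j$. Fix $\mathbf s$, and write $\alpha=|\ip{\mathbf s}{\phi_\varepsilon}|$, $\alpha'=|\ip{\mathbf s}{\phi_{\varepsilon'}}|$ and $\beta=|\ip{\mathbf s}\psi|$. Then $|\alpha-\alpha'|\le2h_j|\ip{\mathbf s}{e_j}|$, and
\begin{align*}
J_j(\mathbf s):=\Big(\sqrt{p_{\rho_\varepsilon}(\mathbf s)}-\sqrt{p_{\rho_{\varepsilon'}}(\mathbf s)}\Big)^2
&=\frac{(\alpha-\alpha')^2(\alpha+\alpha')^2}{2\big(\sqrt{\beta^2+\alpha^2}+\sqrt{\beta^2+\alpha'^2}\big)^2}\\
&\le2h_j^2|\ip{\mathbf s}{e_j}|^2\min\Big(1,\frac{\alpha^2+\alpha'^2}{2\beta^2}\Big).
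\end{align*}
Averaging over the signs, $\E\alpha^2=\E\alpha'^2\le|\ip{\mathbf s}\phi|^2+h^2p_\theta(\mathbf s)$. Also $2p_\Sigma\ge\max(p_{\omega_0},p_\theta)$. So~\eqref{eq:small} gives
\[
\E[\mathbf 1_{\mathcal H}J_j(\mathbf s)]\le2h_j^2|\ip{\mathbf s}{e_j}|^2\Big(\delta+128L\,\frac{|\ip{\mathbf s}\phi|^2}{p_{\omega_0}(\mathbf s)}+128Lh^2\Big).
\]
We have $\int|\ip{\mathbf s}{e_j}|^2\dd\nu^n=1$, and
\[
\int\frac{|\ip{\mathbf s}{e_j}|^2|\ip{\mathbf s}\phi|^2}{p_{\omega_0}(\mathbf s)}\dd\nu^n=\gamma_j\int2|\ip sw|^2|\ip sv|^2\dd\nu\le\gamma_j .
\]
Using $h^2\le\delta\le\gamma_j$, we conclude that
\begin{equation}
\label{eq:hell}
\E\Big[N\int J_j\dd\nu^n\ \Big|\ \mathcal H\Big]\le\frac43\cdot514\,NL\gamma_jh_j^2\le\frac14 .
\end{equation}

In case (a), $N\int J_j\dd\nu^n$ is the sum over the observations of the squared Hellinger distances between their laws under $\rho_\varepsilon$ and $\rho_{\varepsilon'}$.

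In case (b), condition on the randomness of the strategy and refine every POVM into rank-one elements. This can only lower the minimax risk. Each copy is then measured with a product of measures of mass $2$ on the unit sphere. Replace the family $\rho_\varepsilon$ by $V\rho_\varepsilon V^\dagger$, where $V=V_1\otimes\dots\otimes V_n$ has independent Haar-distributed factors, and rotate $\phi,\psi,e_j$ accordingly. Averaging over $V$ turns each of these product measures into $\nu_0^n$. So the average over $V$ of the sum of the squared Hellinger distances is again $N\int J_j\dd\nu^n$.

The squared total variation distance between two product laws is at most the sum of the squared Hellinger distances of their factors. By~\eqref{eq:hell} and Jensen's inequality, in both cases the total variation distance between the laws of the data under $\varepsilon$ and $\varepsilon'$ has mean at most $1/2$, given $\mathcal H$.

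\emph{Conclusion.} Draw $\xi$ conditionally on $\mathcal H$, and reveal $\xi$ and $V$ to the statistician. By the previous step, any guess of $\varepsilon_j$ is wrong with probability at least $1/4$. Consider the guess given by the sign of $t_j(\check\rho)$, where
\[
t_j(A)={\rm Re}\,\ip{e_j}{(A-\tfrac12\psi\psi^\dagger)\phi}.
\]
We have $t_j(\rho_\varepsilon)=\varepsilon_jh_j\sqrt{1-h^2}/2$ and $\|\check\rho-\rho_\varepsilon\|_F^2\ge\sum_j(t_j(\check\rho)-t_j(\rho_\varepsilon))^2$. The average risk is therefore at least
\[
\frac14\sum_j\frac{h_j^2(1-h^2)}4\ge\frac{3h^2}{64}\ge10^{-5}\,\frac{K_0^{n-1}}{NL}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Choose $(v,\omega)$ such that $K_0=\Tr(g(v,\omega)^{-1})\ge\max(2,2^{-1/n}K)$. This is possible by the definition of $K$, and because $\omega=I/2$ gives a value of at least $2$. Then $K_0\le K$ and $K_0^{n-1}\ge K^{n-1}/2$. Since $\mathcal S(2,1/4)\subset\mathcal S(r,\lambda)$, case (a) of Lemma~\ref{lem:lower} gives the result with $C_K=10^{-5}/(2K\log K)$. \qed

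\subsection{Proof of Theorem~\ref{thm:best}}

Part (i) is case (b) of Lemma~\ref{lem:lower} with $\omega=\omega_{t_*}$, for which $K_0=\kappa$.

For part (ii), fix $v$. Let $u$ be given by~\eqref{eq:uopt} for the measure $\nu_0$ and the state $\omega_{t_*}$, and put
\[
Q=\int\|u(s)\|^2ss^\dagger\dd\nu_0(s).
\]
Since $\|u(s)\|$ depends only on $|\ip sv|$, the matrix $Q$ is diagonal in the basis $(v,w)$. As in the proof of Lemma~\ref{lem:one}, $\Tr(Q\omega_{t_*})=\kappa$. Differentiating $F(t)=\Tr(g(v,\omega_t)^{-1})$ gives
\[
0=F'(t_*)=\int\|u(s)\|^2\,\partial_tp_{\omega_t}(s)\dd\nu_0(s)=\tfrac12\big(\ip v{Qv}-\ip w{Qw}\big).
\]
Hence $Q=\kappa I$, for every $v$.

Let $\pi_l$ be finitely supported probability measures on the unitary group $U(2)$ that converge weakly to the Haar measure. Let $\mu_l$ be the mixture of the rotations of $\mu_P$ with weights $\pi_l$. Then $\mu_l$ is a local measurement that satisfies~\eqref{eq:design}, and $\mu_l\to\nu_0$ weakly.

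Define $g_{l,v}$, $u_{l,v}$ and $Q_{l,v}$ as above, with $\mu_l$ in place of $\nu_0$ and with the same state $\omega_{t_*}$. Because $t_*<1$, the integrands are jointly continuous in $(s,v)$ on a compact set. So $g_{l,v}$ converges uniformly in $v$ to its invertible limit, and then $Q_{l,v}\to\kappa I$ uniformly in $v$. Finally, for the measurement $\mu_l$ we have $u_{l,v}\in\mathcal U_v$ and $\|u_{l,v}\|_*^2=\|Q_{l,v}\|$. Lemma~\ref{lem:one} gives $\limsup_lK(\mu_l)\le\kappa$. \qed

\end{document}
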